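\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\PSp}{{\operatorname{S}}}
\newcommand{\Spin}{{\operatorname{Spin}}}
\newcommand{\OO}{{\operatorname{O}}}
\newcommand{\tw}[1]{{}^#1\!}
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Beauville structures by counting]
 {Beauville structures on simple groups by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

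\begin{abstract}
We give a simpler proof of the theorem of Guralnick--Malle and of
Fairbairn--Magaard--Parker that every finite non-abelian simple group except
$\fA_5$ has an unmixed Beauville structure. Such a structure consists of two
generating pairs. We show that once the first pair is known, the second exists
for counting reasons. The count uses the orthogonality relations, lower bounds
for character degrees, and the maximal overgroups of the torus which already
supplied the first pair.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}

Let a finite group $G$ act freely on a product of two compact Riemann surfaces
of genus at least~$2$. If the quotient is rigid, it is called a Beauville
surface. For actions preserving the two factors, the groups which occur have a
purely algebraic description, see \cite{BCG06}. Given $x,y\in G$, write
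$\Sigma(x,y)$ for the set of all conjugates of powers of $x$, $y$ and $xy$. An
\emph{unmixed Beauville structure} on $G$ consists of two generating pairs
$(x,y)$ and $(u,v)$ with
$$\Sigma(x,y)\cap\Sigma(u,v)=\{1\}.$$

Our aim is a simpler proof of the following statement, which was conjectured
by Bauer--Catanese--Grunewald \cite{BCG06}.

\begin{thm}   \label{thm:beau}
 Every finite non-abelian simple group not isomorphic to $\fA_5$ has an unmixed
 Beauville structure.
\end{thm}

The theorem is due to Guralnick--Malle \cite{GM2} and, independently, to
Fairbairn--Magaard--Parker \cite{FMP}. Before that, Garion--Larsen--Lubotzky
\cite{GLL} had obtained it for all sufficiently large groups by comparing a
character sum with a sum over maximal subgroups; see \cite{Ga} for a survey of
this probabilistic approach. All three papers choose tori or conjugacy classes
for both pairs, so that existence and generation have to be established twice.

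The closest to our proof is \cite{GM2}. It takes the first pair from the
earlier paper \cite{GM1}, and its work lies in constructing the second. We start
from the same point, but we do not prescribe the classes of the second pair.
For most groups of Lie type, $x$, $y$ and $xy$ are conjugate into a cyclic
torus $T=\langle s\rangle$ which lies in very few maximal subgroups, and less
than one third of the elements of $G$ have a non-trivial power in
$\Sigma(x,y)$. Choose $v\in G$ at random and consider the pair
$$(sv,\ v).$$
It is very likely to generate $G$, because the subgroup it generates contains
$s$. However, $s$ does not enter into $\Sigma(sv,v)$. Only $sv$, $v$ and $sv^2$
do, and each of these is nearly equidistributed. So with positive probability
all three avoid the forbidden third. For $E_7(q)$ and $\OO_{2n}^+(q)$ the
forbidden set can be larger, and we use a pigeonhole variant of this argument.

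In this way we dispense with the second classification of overgroups in
\cite[Thms.~2.1 and~3.3]{GM2}, and with the Deligne--Lusztig estimates, generic
character tables and machine searches used there for the second pair.

The results we rely on are as follows; they are stated where they are used.
Like \cite{GM2}, we quote from \cite{GM1} the first pair and the lists of
overgroups behind it, which go back to \cite{GPPS} and \cite{We}. We do not
simplify that part. Also like \cite{GM2}, we quote the cases of $\fA_n$ and
$\PSL_2(q)$, a theorem of Gow (needed here for one family only), and the
published maximal subgroups of the sporadic groups and of some small groups.
Beyond standard facts on maximal tori, the only further ingredient is the
Landazuri--Seitz bound for character degrees, with its known sharpening for
linear groups. No case of Theorem~\ref{thm:beau} is taken from \cite{GM2},
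\cite{FMP} or \cite{GLL}.

Section~\ref{sec:count} contains the counting arguments, which apply to
arbitrary finite groups. Sections~\ref{sec:exc}, \ref{sec:class}
and~\ref{sec:altspor} verify their hypotheses for the exceptional, the
classical and the remaining simple groups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting generating pairs}   \label{sec:count}

Throughout this section $G\ne1$ is a finite group with a generating pair
$(x,y)$. Put
$$B:=\{g\in G\mid \langle g\rangle\cap\Sigma(x,y)\ne\{1\}\},\qquad
  \delta:=|B|/|G|.$$
The set $B$ is a union of conjugacy classes. To obtain an unmixed Beauville
structure we need a generating pair $(u,v)$ with $u,v,uv\notin B$.

Let $d$ be the least degree of a non-trivial irreducible complex character of
$G$. Every proper subgroup has index greater than $d$, as one sees from its
permutation character. Set $\zeta(G):=\sum_M|G:M|^{-1}$, where $M$ runs over
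representatives of the conjugacy classes of maximal subgroups.

\begin{lem}   \label{lem:density}
 \begin{enumerate}[\rm(a)]
  \item If every element of $B$ has a conjugate in the subgroup $L$, then
   $\delta<1/|N_G(L):L|$.
  \item Let $t\in G$ have prime order $\ell$. Assume that $S=C_G(t)$ is
   abelian with cyclic Sylow $\ell$-subgroup, and that $|S|$ is prime to the
   orders of $x$, $y$ and $xy$. Then $t\notin B$ and
   $1-\delta\ge(1-1/\ell)/|N_G(S):S|$.
 \end{enumerate}
\end{lem}

\begin{proof}
Part~(a) holds since $L$ has $|G:N_G(L)|$ conjugates and $1\notin B$. In~(b), no
conjugate of $S$ meets $B$. At least $(1-1/\ell)|S|$ elements of $S$ have $t$
as a power. Their centralizer is $S$, so they lie in no other conjugate of $S$.
\end{proof}

For small groups it will be enough to choose both $u$ and $v$ at random.

\begin{prop}   \label{prop:random}
 If $(1-\delta)(1-2\delta)>\zeta(G)$, then $G$ has an unmixed Beauville
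 structure.
\end{prop}

\begin{proof}
Let $u,v\in G$ be independent and uniformly distributed. Any two of $u,v,uv$
are then independent and uniform. So all three lie outside $B$ with probability
at least
$$\Pr(u,v\notin B)-\Pr(u\notin B,\ uv\in B)=(1-\delta)^2-(1-\delta)\delta.$$
A maximal subgroup $M$ has at most $|G:M|$ conjugates, and each of them contains
both $u$ and $v$ with probability $|G:M|^{-2}$. Hence
$\Pr(\langle u,v\rangle\ne G)\le\zeta(G)$.
\end{proof}

The next estimate is a standard use of the Frobenius formula and the
Cauchy--Schwarz inequality, in the spirit of Gowers \cite{Gowers}. For
$s\in G$ put
$$\eta(s):=\sqrt{|C_G(s)|-1}\,/\,d.$$

\begin{lem}   \label{lem:mix}
 Let $s\in G$, and let $w$ be a random element of $G$ whose distribution is
 invariant under conjugation. Then
 $$|\Pr(sw\in B)-\delta|\le
   \frac{\eta(s)}{2}\max_{1\ne\chi\in\Irr(G)}|\EE\,\chi(w)|.$$
\end{lem}

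\begin{proof}
Write the characteristic function of $B$ as $\sum_\chi a_\chi\chi$. Then
$a_1=\delta$ and $\sum_{\chi\ne1}|a_\chi|^2=\delta-\delta^2\le1/4$. By Schur's
lemma, the expected value of $w$ in an irreducible representation is a scalar
matrix. Thus
$$\Pr(sw\in B)-\delta
  =\sum_{\chi\ne1}a_\chi\,\chi(s)\,\frac{\EE\,\chi(w)}{\chi(1)}.$$
Now apply Cauchy--Schwarz, using $\chi(1)\ge d$ and
$\sum_{\chi\ne1}|\chi(s)|^2=|C_G(s)|-1$.
\end{proof}

In the following two criteria the element $s$ is allowed to lie in $B$.

\begin{prop}   \label{prop:square}
 Let $s\in G$ lie in at most $k$ maximal subgroups. If
 $$1-3\delta+\delta^2>\frac34\,\eta(s)+\frac kd,$$
 then $G$ has an unmixed Beauville structure.
\end{prop}

\begin{proof}
Let $v\in G$ be uniformly distributed and put $u=sv$. Then
$\langle u,v\rangle=\langle s,v\rangle$ is a proper subgroup with probability at
most $k/d$.

Apply Lemma~\ref{lem:mix} with $w$ uniform on $B$. For $\chi\ne1$ we have
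$|\EE\,\chi(w)|=|a_\chi|/\delta\le1/(2\delta)$. So
$\Pr(u,v\in B)\ge\delta^2-\eta(s)/4$, and therefore
$$\Pr(u\in B\text{ or }v\in B)\le2\delta-\delta^2+\eta(s)/4.$$
Next apply the lemma with $w=v^2$. Now $\EE\,\chi(w)$ is the Frobenius--Schur
indicator of $\chi$, which is $0$ or $\pm1$. As $uv=sv^2$, we get
$$\Pr(uv\in B)\le\delta+\eta(s)/2.$$
By hypothesis the three bounds add up to less than~$1$.
\end{proof}

\begin{prop}   \label{prop:coset}
 Let $s,t\in G$, where $t\notin B$ has prime order $\ell$, and assume that no
 maximal subgroup containing $s$ has order divisible by $\ell$. If
 $$1-\delta>\frac1{\ell-1}+\rho,\qquad\text{where }
   \rho:=\frac{\sqrt{|C_G(s)|\,|C_G(t)|}}{2d},$$
 then $G$ has an unmixed Beauville structure.
\end{prop}

\begin{proof}
Let $w$ be a uniformly distributed conjugate of $t$. For $0<i<\ell$ we have
$|\chi(t^i)|^2\le|C_G(t)|$, so Lemma~\ref{lem:mix} gives
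$\Pr(sw^i\notin B)>1/(\ell-1)$. The expected number of such $i$ with
$sw^i\notin B$ thus exceeds~$1$. Hence there are a conjugate $w$ of $t$ and
$0<i<j<\ell$ with $sw^i,sw^j\notin B$. Take $u=sw^i$ and $v=w^{j-i}$. Then
$u,v,uv\notin B$, and $\langle u,v\rangle=\langle s,w\rangle=G$.
\end{proof}

We call the generating pair $(x,y)$ \emph{pure} if $x$, $y$ and $xy$ are
conjugate and all non-trivial powers of $x$ have the same centralizer.

\begin{cor}   \label{cor:pure}
 Let $(x,y)$ be pure. Put $T=C_G(x)$ and $e=|N_G(T):T|$, and let $k$ be the
 number of maximal subgroups containing $T$. Then $G$ has an unmixed Beauville
 structure in each of the following cases:
 \begin{enumerate}[\rm(1)]
  \item $e\ge3$ and $\zeta(G)\le2/9$;
  \item $e\ge3$, $T$ is cyclic, $d^2\ge90(|T|-1)$ and $d\ge45k$;
  \item $e\ge4$, $T$ is cyclic, $d^2\ge24(|T|-1)$ and $d\ge8k$.
 \end{enumerate}
\end{cor}

\begin{proof}
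Each element of $B$ has a conjugate which commutes with a non-trivial power of
$x$, and so lies in $T$. Hence $\delta<1/e$ by Lemma~\ref{lem:density}(a), and
(1) follows from Proposition~\ref{prop:random}. For~(2) and~(3) let $s$ generate
$T$, so that $C_G(s)=T$. Proposition~\ref{prop:square} applies because,
respectively,
$$1-3\delta+\delta^2>\frac19>\frac3{4\sqrt{90}}+\frac1{45},\qquad
  1-3\delta+\delta^2>\frac5{16}>\frac3{4\sqrt{24}}+\frac18.$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exceptional groups}   \label{sec:exc}

This section treats the groups in Table~\ref{tab:exc}. We count
$G_2(2)'\cong\PSU_3(3)$ and $\tw2G_2(3)'\cong\PSL_2(8)$ as classical, and the
Tits group as sporadic.

We write $\Phi_m$ for the value at $q$ of the $m$th cyclotomic polynomial. A
\emph{Zsigmondy prime} for $q^m-1$ is a prime modulo which $q$ has order $m$.
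For $m\ge3$ one exists unless $(q,m)=(2,6)$. It is congruent to $1$ modulo $m$,
and modulo $2m$ if $m$ is odd.

\begin{table}[htbp]
 \caption{Tori in exceptional groups}   \label{tab:exc}
\[\begin{array}{|l||c|c|l|l|}
\hline
 G& |T|& e& M\ge T& d\ge\\
\hline\hline
 \tw2B_2(q),\ q\ge8& q+\sqrt{2q}+1& 4& N_G(T)& (q-1)\sqrt{q/2}\\
 \tw2G_2(q),\ q\ge27& q+\sqrt{3q}+1& 6& N_G(T)& q(q-1)\\
 \tw2F_4(q),\ q\ge8& \Phi_3+\sqrt{2q}\,\Phi_2& 12& N_G(T)& q^4(q-1)\\
 \tw3D_4(q)& \Phi_{12}& 4& N_G(T)& q^3(q^2-1)\\
 G_2(q),\ q\ge3& q^2+\eps q+1& 6& \SL_3^\eps(q).2& q(q^2-1)\\
 F_4(q)& \Phi_{12}& 12& \tw3D_4(q).3& q^6(q^2-1)\\
 E_6(q)& \Phi_9/(3,q-1)& 9& \PSL_3(q^3).3& q^9(q^2-1)\\
 \tw2E_6(q)& \Phi_{18}/(3,q+1)& 9& \PSU_3(q^3).3& q^9(q^2-1)\\
 E_7(q)& \Phi_2\Phi_{18}/(2,q-1)& 18& \tw2E_6(q)_{\rm sc}.D_{q+1}& q^{15}(q^2-1)\\
 E_8(q)& \Phi_{30}& 30& N_G(T)& q^{27}(q^2-1)\\
\hline
\end{array}\]
\end{table}

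For $G_2(q)$ take $\eps=-1$ if $q\equiv1\pmod3$, and $\eps=1$ otherwise. The
last column follows from the Landazuri--Seitz bounds
\cite[Table~5.3.A]{KL}. We do not claim it for $\tw2B_2(8)$, $G_2(3)$, $G_2(4)$
or $F_4(2)$. The other columns are explained by the following result, whose
second part rests on Weigel \cite{We}.

\begin{thm}[{\cite[Props.~2.11, 3.4 and~3.5]{GM1}}]   \label{thm:exc}
 Each group $G$ in Table~\ref{tab:exc} has a self-centralizing cyclic maximal
 torus $T$, with $|T|$ and $e=|N_G(T):T|$ as shown, such that:
 \begin{enumerate}[\rm(a)]
  \item $G$ has a generating pair $(x,y)$ with $x\in T$ and $x,y,xy$ conjugate;
  \item the maximal subgroups $M\ge T$ are as shown and fall into at most two
   conjugacy classes, apart from one further class in $G_2(3)$ and $G_2(4)$ and
   two further classes in $F_4(2)$.
 \end{enumerate}
\end{thm}

\begin{prop}   \label{prop:exc}
 Theorem~\ref{thm:beau} holds for the groups in Table~\ref{tab:exc} other than
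 $E_7(q)$.
\end{prop}

\begin{proof}
In these groups $T$ is well known to be a Hall subgroup which is the centralizer
of each of its non-identity elements (see \cite{Wil,Ko}). So the pair in
Theorem~\ref{thm:exc} is pure, with $e\ge4$.

By \cite{Atl}, the groups $\tw2B_2(8)$, $G_2(3)$, $G_2(4)$ have $4$, $10$, $8$
classes of maximal subgroups, of index at least $65$, $351$, $416$ respectively.
So Corollary~\ref{cor:pure}(1) applies to them.

For the other groups we use Corollary~\ref{cor:pure}(3). A Sylow subgroup
$R\ne1$ of $T$ is a Sylow subgroup of $G$, and $N_G(R)=N_G(T)$. By Sylow's
theorem, $N_G(T)$ is therefore transitive on the conjugates of $M$ which contain
$T$. So there are at most $e$ of these, and only one if $M=N_G(T)$. For $F_4(2)$
this gives $k\le48$, while $|T|=13$ and $d=833$ by \cite{Atl}. In all remaining
cases the table gives $d\ge\max\{24,|T|\}$, and either $k=1$ or $k\le2e\le d/8$.
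\end{proof}

\begin{prop}   \label{prop:E7}
 Theorem~\ref{thm:beau} holds for $E_7(q)$.
\end{prop}

\begin{proof}
Take the pair in Theorem~\ref{thm:exc} and a generator $s$ of $T$. Let $\ell$ be
a Zsigmondy prime for $q^7-1$. Then $\ell\ge29$, and $\ell$ does not divide the
order of any maximal subgroup containing $s$. An element $t$ of order $\ell$ is
regular semisimple. Its centralizer $S$ is a maximal torus of order
$(q^7-1)/(2,q-1)$, with cyclic Sylow $\ell$-subgroup and $|N_G(S):S|=14$.

Since $|T|$ divides $(q^9+1)/(2,q-1)$, it is prime to $|S|$. So
Lemma~\ref{lem:density}(b) gives $t\notin B$ and $1-\delta\ge2/29$. From
$|S|,|T|\le2q^7$ and $d\ge q^{15}$ we get $\rho\le2^{-8}$. As
$2/29>1/28+2^{-8}$, Proposition~\ref{prop:coset} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classical groups}   \label{sec:class}

For $q\ge7$ the group $\PSL_2(q)$ has an unmixed Beauville structure by
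Fuertes--Jones \cite{FJ} and Garion--Penegini \cite{GP}. We regard $\PSL_3(2)$,
$\PSL_4(2)$, $\PSU_4(2)$ and $\PSp_4(2)'$ only as $\PSL_2(7)$, $\fA_8$,
$\PSp_4(3)$ and $\fA_6$. Odd-dimensional orthogonal groups in characteristic~$2$
are regarded as symplectic groups.

We begin with three groups for which we find a pure pair directly, by the usual
comparison of a structure constant with the maximal subgroups.

\begin{prop}   \label{prop:three}
 Theorem~\ref{thm:beau} holds for $\PSp_6(2)$, $\OO_8^+(2)$ and $\OO_8^+(3)$.
\end{prop}

\begin{proof}
All data are from \cite{Atl}. Let $x$ have order $r=7,7,13$ respectively, and
let $C$ be its class. Then $\langle x\rangle$ is self-centralizing and has
index~$6$ in its normalizer. The proportion of $y\in C$ with $xy\in C$ is
$$\frac1r\sum_{\chi\in\Irr(G)}\frac{\chi(x)|\chi(x)|^2}{\chi(1)}>\frac{0.9}{r}.$$
The proportion of $y\in C$ with $\langle x,y\rangle\ne G$ is at most
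$\sum_Mf_M^2/|G:M|$, where $M$ runs over the classes of maximal subgroups and
$f_M$ is the number of fixed points of $x$ on $G/M$. In the three cases this sum
is
$$\tfrac1{36}+\tfrac1{120}+\tfrac4{135}+\tfrac1{960},\qquad
  3\left(\tfrac1{120}+\tfrac4{135}+\tfrac1{960}\right),\qquad
  \tfrac6{1080}+\tfrac{12}{1120},$$
which is less than $0.9/r$. So there is a pure generating pair with $e=6$.
Moreover $\zeta(G)$ is at most $0.11$, $17/120$, $27/1080$ respectively, and
Corollary~\ref{cor:pure}(1) applies.
\end{proof}

Next we treat all families except $\OO_{2n}^+(q)$ at once. Let $V$ be the
natural module, and let $\Phi_m^*$ be the largest divisor of $q^m-1$ all of whose
prime factors are Zsigmondy primes for $q^m-1$. Let $G\ne\PSp_6(2)$ be a group in
Table~\ref{tab:class}, and let $x\in G$ have the order shown there. Every
non-trivial power of $x$ acts irreducibly on $V$ or on a hyperplane. All these
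powers have the same centralizer $T$, a cyclic maximal torus, and
$e=|N_G(T):T|$. In the table, $z$ is the order of the centre of the
corresponding group of simply connected type.

\begin{table}[htbp]
 \caption{Tori in classical groups}   \label{tab:class}
\[\begin{array}{|ll||c|c|c|l|}
\hline
 G&& o(x)& z|T|& e& d\ge\\
\hline\hline
 \PSL_n(q)& n\ge3\text{ odd}& \Phi_n^*& \frac{q^n-1}{q-1}& n& (q^n-q)/(q-1)\\
  & n\ge4\text{ even}& \Phi_{n-1}^*& q^{n-1}-1& n-1& (q^n-q)/(q-1)\\ \hline
 \PSU_n(q)& n\ge3\text{ odd}& \Phi_{2n}^*& \frac{q^n+1}{q+1}& n& (q^n-q)/(q+1)\\
  & n\ge4\text{ even}& \Phi_{2n-2}^*& q^{n-1}+1& n-1& (q^n-1)/(q+1)\\ \hline
 \PSp_{2n}(q)& n\ge2,\ 2\nmid q& \Phi_{2n}^*& q^n+1& 2n& (q^n-1)/2\\
  & n\ge2,\ 2\mid q& \Phi_{2n}^*& q^n+1& 2n& q^n\\ \hline
 \OO_{2n+1}(q)& n\ge3,\ 2\nmid q& \Phi_{2n}^*& q^n+1& 2n& q^n\\ \hline
 \OO_{2n}^-(q)& n\ge4& \Phi_{2n}^*& q^n+1& n& (q^{n-1}+1)(q^{n-2}-1)\\
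\hline
\end{array}\]
\end{table}

We call the following groups \emph{small}:
\begin{gather*}
 \PSL_3(q)\ (q\le8),\quad \PSU_3(q)\ (q\le9),\quad
 \PSL_4(q),\ \PSU_4(q)\ (q\le4),\quad \PSp_4(q)\ (q\le5),\\
 \PSU_5(2),\quad\PSU_6(2),\quad\PSp_6(3),\quad\PSp_8(2),\quad\OO_7(3).
\end{gather*}
The last column of Table~\ref{tab:class} is claimed only for groups which are not
small. It follows from \cite[Thm.~1.1]{TZ} for $\PSL_n(q)$, and from
\cite[Table~5.3.A]{KL} otherwise.

\begin{thm}[{\cite[Lemmas~2.3--2.8, 2.10, Props.~3.6--3.8, 3.11--3.13]{GM1}}]
 \label{thm:class}
 Let $G\ne\PSp_6(2)$ be a group in Table~\ref{tab:class}. Then $G$ has a
 generating pair $(x,y)$ with $x,y,xy$ conjugate and $o(x)$ as shown. If $G$ is
 not small, then every maximal subgroup $M$ containing $x$ is one of the
 following:
 \begin{enumerate}[\rm(1)]
  \item the stabilizer of a subspace of $V$;
  \item the stabilizer of an extension field structure on $V$ of prime degree,
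   with $x$ irreducible;
  \item an orthogonal subgroup of minus type in $\PSp_{2n}(q)$, with $q$ even;
  \item the normalizer of $\PSU_n(q^{1/2})$ in $\PSL_n(q)$;
  \item the normalizer of $\tw2B_2(q)$ in $\PSp_4(q)$, of $G_2(q)$ in
   $\PSp_6(q)$, or of $G_2(q)$, $\tw2G_2(q)$ or $\PSU_3(q)$ in $\OO_7(q)$; or
  \item the normalizer of a group $H$ in Table~\ref{tab:further}.
 \end{enumerate}
\end{thm}

\begin{table}[htbp]
 \caption{Further overgroups of $x$}   \label{tab:further}
\[\begin{array}{|l|r|l||l|r|l|}
\hline
 G& |T|& H& G& |T|& H\\
\hline\hline
 \PSU_4(5)& 63& \fA_7& \PSp_{20}(2)& 1025& \PSL_2(41)\\
 \PSU_9(2)& 57& J_3& \OO_7(5)& 63& \fA_8,\ 2^6.\fA_7,\ \PSp_6(2),\ \PSU_3(3)\\
 \PSp_6(4)& 65& \PSL_2(13)& \OO_{10}^-(2)& 33& \fA_{12}\\
 \PSp_6(5)& 63& J_2,\ \PSU_3(3)& \OO_{12}^-(2)& 65& \fA_{13},\ \PSL_2(13),\ \PSL_3(3)\\
 \PSp_{12}(2)& 65& \fA_{14},\ \PSL_2(25)& \OO_{18}^-(2)& 513& \fA_{20}\\
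\hline
\end{array}\]
\end{table}

\begin{prop}   \label{prop:class}
 Theorem~\ref{thm:beau} holds for the groups in Table~\ref{tab:class}.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:three} we may assume that $G\ne\PSp_6(2)$. The pair in
Theorem~\ref{thm:class} is pure, with $e\ge3$.

If $G$ is small, its maximal subgroups are listed in \cite{Atl,BHR}. The number of
their classes is at most $2/9$ times their least index, with two exceptions, for
which
$$\zeta(\PSL_3(3))=\tfrac2{13}+\tfrac1{144}+\tfrac1{234},\qquad
  \zeta(\PSL_3(4))=\tfrac2{21}+\tfrac3{56}+\tfrac3{120}+\tfrac1{280}.$$
So $\zeta(G)\le2/9$ in every case, and Corollary~\ref{cor:pure}(1) applies.

Now assume that $G$ is not small. We bound the number $k$ of maximal subgroups
$M\ge T$, going through Theorem~\ref{thm:class}. In case~(4), a Zsigmondy prime
for $(q^{1/2})^e-1$ divides $|T|$ but not $|M|$, as $e$ is odd and $2e>n$. In
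case~(5), $|C_M(x)|$ is at most $q+\sqrt{2q}+1$ for $\tw2B_2(q)$ and at most
$q^2-q+1$ otherwise, so it is less than $|T|$. In case~(6), $M$ has no element of
order $|T|$. This leaves cases~(1)--(3).

If $x$ is reducible, it has just two non-zero proper invariant subspaces, so
$k\le2$. Let $x$ be irreducible, and suppose it normalizes an extension field
$E\subseteq\End(V)$ of prime degree $f$. All prime divisors of $o(x)$ exceed
$\dim V\ge f$, so $x$ centralizes $E$. Then $E$ is the unique subfield of degree
$f$ of the field $C_{\End(V)}(x)$. In case~(3), $x$ preserves at most one
quadratic form with the given polarization, since two such forms differ by the
square of an $x$-invariant linear form. Altogether,
$$k\le1+\omega(\dim V),$$
where $\omega$ counts distinct prime divisors.

Table~\ref{tab:class} shows that $|T|-1\le d$, except possibly for $\PSU_n(q)$
with $n$ and $q$ even. For those groups $|T|-1\le2d$, with $d\ge455$ if $n=4$
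and $d\ge85$ if $n\ge6$.

If $e=3$, then $k\le2$ and $d\ge90$, the least value being that for $\PSL_3(9)$.
So Corollary~\ref{cor:pure}(2) applies. If $e\ge4$, then $d\ge24$, the least
bound being that for $\PSp_4(7)$. Here either $k\le3$, or else $\dim V\ge30$ and
$d\ge2^{(\dim V)/2}\ge8k$. So Corollary~\ref{cor:pure}(3) applies.
\end{proof}

It remains to consider $G=\OO_{2n}^+(q)$ with $n\ge4$ and
$(n,q)\ne(4,2),(4,3)$. Let $\Omega=\Omega_{2n}^+(q)$, and use bars for images in
$G$. Write $V=U\perp W$, with both summands of minus type and $\dim W=2$. The
isometry group of $W$ is dihedral, consisting of $q+1$ rotations and $q+1$
reflections. Fix $a\in\Omega(U)$ of order $\Phi_{2n-2}^*$. Its non-trivial powers
are irreducible on $U$ and regular semisimple in $\Omega$. They all have the same
centralizer, namely the intersection of $\Omega$ with the product of a cyclic
group of order $q^{n-1}+1$ on $U$ and the rotation group of $W$. Its image in $G$
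is $T:=C_G(\bar a)$.

\begin{thm}[{\cite[Lemma~2.9 and Prop.~3.10]{GM1}}]   \label{thm:plus}
 The group $G$ has a generating pair $(x,y)$ with $x\in T$ and $x,y,xy$
 conjugate. Every maximal subgroup of $\Omega$ containing $a$ is one of the
 following:
 \begin{enumerate}[\rm(1)]
  \item the stabilizer of a subspace of dimension $1$ or $2$;
  \item the normalizer of $\Omega_n(q^2)$, with $nq$ odd;
  \item the normalizer of $\SU_n(q)$, with $n$ even;
  \item for $n=4$, the group $\Spin_7(q)$ on its spin module, or the normalizer
   of $\PSU_3(q)$ on its adjoint module; or
  \item modulo scalars, an almost simple group with socle $\tw2B_2(8)$,
   $\fA_{10}$ or $\OO_8^+(2)$ in $\OO_8^+(5)$, with socle $\fA_{16}$,
   $\PSL_2(13)$ or $G_2(3)$ in $\OO_{14}^+(2)$, or with socle $\PSL_2(19)$ or
   $J_1$ in $\OO_{20}^+(2)$.
 \end{enumerate}
\end{thm}

We also use Gow's theorem \cite[Thm.~2]{Gow}, in its form for quasi-simple groups
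of Lie type \cite[Thm.~2.6]{FMP}: the product of two classes of regular
semisimple elements contains every non-central semisimple element.

\begin{prop}   \label{prop:plus}
 Theorem~\ref{thm:beau} holds for the simple orthogonal groups of plus type in
 dimension $2n\ge8$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:three} we are in the setting above. Let $b$ generate
$\Omega(W)$. Its order is $(q+1)/(2,q-1)>1$, and both $a$ and $b$ are powers of
$ab$. If $n=4$, then $b$ lies in no subgroup $\Spin_7(q)$ or $\PSU_3(q)$ as
in~(4). Indeed, the elements of these groups have eigenvalues
$\lambda_1^{\pm1},\dots,\lambda_4^{\pm1}$ with
$\lambda_1\lambda_2\lambda_3\lambda_4=1$, so the eigenvalue~$1$ cannot have
multiplicity exactly~$6$.

We first choose $s$ and $t$ for Proposition~\ref{prop:coset}. If $q\ne3$ let
$s=ab$. If $q=3$, so that $n\ge5$, let $s$ be the product of generators of the two
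cyclic groups above, of orders $q^{n-1}+1$ and $q+1$. Both factors have
non-trivial spinor norm, so $s\in\Omega$. In either case $a$ is a power of $s$,
and $s$ is irreducible on $U$ and on $W$. Thus $s$ fixes no $1$-space and no
$2$-space other than $W$, and it lies in no $\Spin_7(q)$.

Let $m$ be the odd one of $n-1$ and $n$, and let $\ell\ge7$ be a Zsigmondy prime
for $q^m-1$. It divides no number $q^i+1$, and no $q^{2i}-1$ with $0<i<m$. Hence it
does not divide the order of the stabilizer of $W$, of the groups in~(2)
and~(3), or of the normalizer of $\PSU_3(q)$. In~(5) we have $\ell=31,127,73$
respectively. So no maximal subgroup containing $s$ has order divisible by $\ell$.

Let $t\in\Omega$ have order $\ell$. It acts irreducibly on two dual,
non-isomorphic totally singular $m$-spaces, and its centralizer is a maximal torus
of order less than $q^n$. Also $|C_G(\bar s)|=|T|\le2q^n$, and
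$d\ge q^{n-2}(q^{n-1}-1)$ by \cite[Table~5.3.A]{KL}. Therefore
$\rho<q^{3-n}\le1/4$. Since $1/2>1/6+1/4$, it suffices to find a generating pair
with $\bar t\notin B$ and $\delta\le1/2$.

Assume that $G\ne\OO_8^+(5),\OO_{14}^+(2)$. By Gow's theorem, $ab=xy$ for two
conjugates $x,y$ of $a$. Suppose that $x$ and $y$ lie in a maximal subgroup $M$ of
$\Omega$. Then $a\in M$, so Theorem~\ref{thm:plus} applies. We show that $x$ and
$y$ lie in a normal subgroup of $M$ which misses $ab$; a similar device is used for
$\PSL_3(q)$ in \cite[Prop.~3.1]{GM2}. Note that $o(a)$ is prime to $|\GL_2(q)|$,
and that $ab$ fixes no non-zero vector.
\begin{itemize}
 \item In case~(1), $x$ and $y$ fix the subspace pointwise.
 \item In case~(2), they lie in $\Omega_n(q^2)$. Each element of that group has a
  non-zero fixed vector, as $n$ is odd.
 \item In case~(3), they lie in $\SU_n(q)$, and then so does $b$. But $b$ is
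  semisimple and $[V,b]=W$ has dimension~$1$ over $\FF_{q^2}$, so its determinant
  is not~$1$.
 \item In case~(4), they lie in $\Spin_7(q)$ or $\PSU_3(q)$, which does not
  contain $b$.
 \item In case~(5), $G=\OO_{20}^+(2)$ and $M$ has no element of order
  $o(ab)=57$.
\end{itemize}
So $(\bar x,\bar y)$ generates $G$. As $\ell\nmid o(ab)$, we have
$\bar t\notin B$.

Let $L$ consist of the elements of $\Omega$ which stabilize $W$ and induce a
rotation on it. It contains $Z(\Omega)$ and has index~$2$ in the stabilizer of
$W$. Let $\bar g\in B$. After conjugation, $\langle\bar g\rangle$ contains a
non-trivial power of $\bar a$ or of $\bar b$. In the first case
$\bar g\in T\le\bar L$. In the second, $g^i=\pm b^j$ with $b^j\ne1$, so $g$
commutes with $b^j$ and stabilizes $W$ and $U$. Suppose that $g$ induces a
reflection on $W$. Then $q$ is odd and $b^j$ acts on $W$ as $-1$. Now $g$ has
determinant $-1$, and hence the eigenvalue~$1$, on both of the even-dimensional
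spaces $U$ and $W$. This is impossible, since $g^i$ acts as $-1$ on one of them.
Thus $g\in L$, and Lemma~\ref{lem:density}(a) gives $\delta<1/2$ as required.

For $\OO_8^+(5)$ and $\OO_{14}^+(2)$ we use the pair in Theorem~\ref{thm:plus}
and argue as for $E_7(q)$. With $S=C_G(\bar t)$, the triple
$(|T|,\,|S|,\,|N_G(S):S|)$ is $(189,124,6)$, respectively $(195,127,7)$. By
Lemma~\ref{lem:density}(b) we have $\bar t\notin B$ and $1-\delta>1/8$. As
$d\ge2016$, we have $\rho<1/20$, and $\ell\ge31$. So
Proposition~\ref{prop:coset} applies here too.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Alternating and sporadic groups}   \label{sec:altspor}

Fuertes and Gonz\'alez-Diez \cite[Thm.~1]{FG} constructed unmixed Beauville
structures on $\fA_n$ for every $n\ge6$. By the classification of finite simple
groups, the next proposition therefore finishes the proof of
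Theorem~\ref{thm:beau}.

\begin{prop}   \label{prop:spor}
 Theorem~\ref{thm:beau} holds for the sporadic groups and for $\tw2F_4(2)'$.
\end{prop}

\begin{proof}
By \cite[Prop.~4.5]{GM1}, each of these groups has a generating pair with
$x,y,xy$ conjugate and of prime order $r\ge7$, where $r=71$ for the Monster. Such
a pair is pure. By \cite{Atl}, an element of prime order at least~$7$ in any of
these groups is conjugate to at least three of its powers. Hence $e\ge3$.

The maximal subgroups are listed in \cite{Atl,Wi}. Except for the Mathieu groups
and the Monster, the lists show that the number of classes is less than $2/9$
times the least index. For $M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $M_{24}$ the
sum $\zeta(G)$ is less than $0.214$, $0.221$, $0.081$, $0.055$, $0.049$
respectively. So Corollary~\ref{cor:pure}(1) covers all groups but the Monster.

In the Monster, $|T|=71$, $e=35$ and $d=196883$, and the only maximal subgroup
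containing $T$ is an $\PSL_2(71)$. So Corollary~\ref{cor:pure}(3) applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
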